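\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of convergence rates for SPH]{A short proof of convergence rates for\\ smoothed particle hydrodynamics (SPH) with nonlinear pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwiazda, Skrzeczkowski and Wo\'znicki recently proved algebraic convergence rates for smoothed particle hydrodynamics with pressure proportional to $\rho^\gamma$, on the torus for $\gamma\geq2$ and on the whole space for $\gamma=2$. We give a short proof of these results which treats both domains at once. The relative entropy inequality reduces to a bound on a single commutator term. Where the smoothed density is close to the limiting one, Plancherel's theorem controls this term. Elsewhere a pointwise bound, valid because the density is nonnegative, is enough. No singular integrals and no asymptotics of Bessel functions are needed. The argument also lowers the error in the relative entropy from $\eps$ to $\eps^2$ and improves the dependence on the number of particles on the torus.
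\end{abstract}

\keywords{smoothed particle hydrodynamics, compressible Euler equations, relative entropy, commutator estimate, nonlocal-to-local limit}
\subjclass[2020]{35Q31, 65M15, 65M75, 76M28}
\maketitle

\section{Introduction}

\noindent This note concerns the approximation of the compressible Euler equations
\begin{equation}\label{E}\tag{E}
\begin{aligned}
\p_t r+\DIV(rU)&=0,\\
\p_t(rU)+\DIV(rU\otimes U)+r\,\nabla r^{\gamma-1}+\kappa\, rU&=0
\end{aligned}
\end{equation}
by smoothed particle hydrodynamics (SPH), a method going back to \cite{GM,Lucy}. Given an even mollifier $L_\eps$, one evaluates the nonlinearity on the smoothed density and smooths once more:
\begin{equation}\label{NLE}\tag{NLE}
\begin{aligned}
\p_t \rho+\DIV(\rho u)&=0,\\
\p_t(\rho u)+\DIV(\rho u\otimes u)+\rho\,\nabla L_\eps\star\sigma^{\gamma-1}+\kappa\,\rho u&=0,\qquad \sigma:=L_\eps\star\rho.
\end{aligned}
\end{equation}
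This system makes sense when $\rho$ is a measure. For $N$ particles, $\rho_t=\sum_i m_i\delta_{X_i(t)}$, it becomes
\begin{equation}\label{SPH}\tag{SPH}
\dot X_i=V_i,\qquad \dot V_i=-\big(\nabla L_\eps\star\sigma^{\gamma-1}\big)(X_i)-\kappa V_i .
\end{equation}

\medskip
\noindent Di Lisio, Grenier and Pulvirenti \cite{DGP98} proved convergence of SPH to a regularized Euler system at fixed $\eps$. The limit $\eps\to0$ for regular solutions of such systems was studied by the same authors \cite{DGP97} and by Danchin and Mucha \cite{DM}. For $\gamma=2$, Oelschl\"ager \cite{Oel} and Franz and Wendland \cite{FW} took both limits together, with $\eps$ a negative power of $N$, using a quadratic relative entropy. Gallou\"et, M\'erigot and Natale \cite{GMN} obtained rates for more general pressures with a different particle scheme. The closest work is that of Gwiazda, Skrzeczkowski and Wo\'znicki \cite{GSW}, which contains the only proof known to us of algebraic rates for \eqref{SPH} with $\gamma>2$. It treats $\R^d$ and $\T^d$ separately. On the torus it splits a commutator into six terms, and estimates them using the $L^p$ theory of Riesz transforms, asymptotics of modified Bessel functions and a priori energy bounds.

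\medskip
\noindent Our purpose is to prove the results of \cite{GSW} without these tools. If $\sigma$ is compared with $r$ itself, the only term in the relative entropy inequality which needs work is
$$
\int(\sigma^{\gamma-1}-r^{\gamma-1})\,\A\diff x,\qquad \A:=\DIV\big(U\sigma-L_\eps\star(U\rho)\big).
$$
Put $f=\sigma-r$. For a fixed integrable kernel $M$ we show that
$$
\|\A\|_2\leq C(\|f\|_2+\eps)\qquad\text{and}\qquad |\A|\leq C(1+M_\eps\star|f|).
$$
The first bound handles the set $\{|f|\leq1\}$, where the nonlinearity is Lipschitz. The second uses no cancellation, only the sign of $\rho$. It handles the set $\{|f|>1\}$, where the constant $1$ is absorbed by $|f|$. Thus cancellation is needed only in $L^2$, and this observation replaces the Calder\'on--Zygmund theory.

\medskip
\noindent The ingredients have earlier sources. The relative entropy method is due to Dafermos \cite{Daf}, and separating small from large density deviations is customary in it, see \cite{FJN}. The comparison of $\sigma$ with the unsmoothed $r$ and the use of Taylor's formula with Plancherel's theorem come from \cite{Oel,FW}; our $L^2$ bound follows the version in \cite{GSW}. Pointwise bounds on commutators by means of the sign of the density are familiar for the porous medium equation \cite{LMG,DHPP,CEW}, and \cite{GSW} uses such a bound for the Taylor remainder. We apply it to the whole commutator.

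\medskip
\noindent The results are stated in Sections \ref{s:limit} and \ref{s:sph}. Section \ref{s:sol} defines measure solutions, and Sections \ref{s:proof} and \ref{s:particles} prove Theorems \ref{thm:main} and \ref{thm:sph}. Three short appendices supply the auxiliary facts. No result of \cite{GSW} is used.

\subsection{The nonlocal-to-local limit on $\R^d$ and $\T^d$}\label{s:limit}
As in \cite{GSW}, the kernel is a Bessel potential:
$$
\hat L(\xi)=(1+4\pi^2|\xi|^2)^{-m/2},\qquad m>d,\qquad L_\eps(x)=\eps^{-d}L(x/\eps),\qquad 0<\eps\leq1.
$$
Let $\kappa\in\R$, and let $(r,U)$ be a smooth solution of \eqref{E} on $[0,T)\times\Omega$ with $\int_\Omega r_0\diff x=1$ and $U\in L^\infty(0,T;W^{2,\infty}(\Omega))$. We work in either of two settings:
\begin{itemize}
\item[(R)] $\Omega=\R^d$, $\gamma=2$, $r>0$ and $\nabla^2r\in L^\infty((0,T)\times\R^d)$;
\item[(T)] $\Omega=\T^d$, $\gamma\geq2$, $r_0\geq r_*>0$ and $r\in L^\infty(0,T;W^{2,\infty}(\T^d))$.
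\end{itemize}
With $d_\gamma(a,b)=a^\gamma-\gamma\, b^{\gamma-1}a+(\gamma-1)b^\gamma$, the relative entropy is
$$
\E(t)=\frac12\int_\Omega|u-U|^2\diff\rho_t+\frac1\gamma\int_\Omega d_\gamma(L_\eps\star\rho_t,L_\eps\star r_t)\diff x .
$$

\begin{thm}\label{thm:main}
Assume {\rm(R)} or {\rm(T)}. There are $C_1,C_2>0$, depending only on $d,m,\gamma,T$, the above norms of $(r,U)$ and, in case {\rm(T)}, on $r_*$, with the following property. Every measure solution $(\rho,u,\mu)$ of \eqref{NLE}, in the sense of Definition \ref{def:sol}, satisfies for a.e. $t\in(0,T)$
\begin{equation}\label{main}
\E(t)+\frac12\tr\mu_t(\Omega)+\kappa\int_0^t\!\int_\Omega|u-U|^2\diff\rho_\tau\diff\tau
\leq\E(0)+C_1\int_0^t\Big(\E(\tau)+\frac12\tr\mu_\tau(\Omega)\Big)\diff\tau+C_2\,\eps^2 .
\end{equation}
Moreover, with $\kappa_\pm=\max\{\pm\kappa,0\}$ and $B(t)=e^{(C_1+2\kappa_-)t}(\E(0)+C_2\,\eps^2)$,
\begin{gather}
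\E(t)+\frac12\tr\mu_t(\Omega)+\kappa_+\int_0^t\!\int_\Omega|u-U|^2\diff\rho_\tau\diff\tau\leq B(t),\label{gronwall}\\
W_2^2(\rho_t,r_t)+d_f^2(\rho_tu_t,r_tU_t)\leq C_3\big(W_2^2(\rho_0,r_0)+\E(0)+\eps^2\big),\label{metrics}\\
\|\rho_t-r_t\|_{H^{-m}(\Omega)}^2\leq C_4\,B(t),\qquad |\mu_t|(\Omega)\leq2B(t).\label{sobolev}
\end{gather}
Here $C_3$ depends on $T,C_1,C_2,\kappa_-$ and $\|U\|_{L^\infty(0,T;W^{1,\infty})}$. In case {\rm(R)} one has $C_4=2$, and in case {\rm(T)} the constant $C_4$ depends on $\gamma$ and $\inf r>0$.

In particular, if $\E(0)\to0$ as $\eps\to0$, then $\E(t)\to0$ and $\rho_t\to r_t$ in $H^{-m}(\Omega)$. If also $W_2(\rho_0,r_0)\to0$, then the left-hand side of \eqref{metrics} tends to zero.
\end{thm}

\noindent This contains Theorems 1.1 and 1.2 of \cite{GSW}. There the error is $\eps$ instead of $\eps^2$, and $C_2$ depends on the initial datum of \eqref{NLE}. We normalize the pressure term as $r\nabla r^{\gamma-1}$, as in equation (1.1) and the proofs of \cite{GSW}; the factor $1/\gamma$ in the system (E-P) of that paper should read $(\gamma-1)/\gamma$.

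\subsection{Smoothed particle hydrodynamics}\label{s:sph}
Fix an integer $k\geq1$. In case (T), divide $\T^d$ into $N=k^d$ cubes $Q_i$, $i\geq1$, of side $\ell=1/k$. In case (R), assume that $\int|x|^{2+\delta}r_0\diff x<\infty$ for some $\delta>0$ and put $R=k^{2/(2+\delta)}$. Divide $(-R,R)^d$ into $k^d$ cubes $Q_i$, $i\geq 1$, of side $\ell=2k^{-\delta/(2+\delta)}$. Add the cell $Q_0=\R^d\setminus(-R,R)^d$ with a point $x_0\in Q_0$ such that $|x_0|=R$; then $N=k^d+1$. In both cases let $x_i$, $i\geq1$, be the centre of $Q_i$, and set
$$
m_i=\int_{Q_i}r_0\diff x,\qquad X_i(0)=x_i,\qquad V_i(0)=U_0(x_i).
$$

\begin{thm}\label{thm:sph}
Let $(X_i,V_i)$ solve \eqref{SPH} with these data, and let $\rho_t=\sum_im_i\delta_{X_i(t)}$, $u_t(X_i(t))=V_i(t)$. Then for a.e. $t\in(0,T)$
$$
W_2^2(\rho_t,r_t)+d_f^2(\rho_tu_t,r_tU_t)+\|\rho_t-r_t\|_{H^{-m}(\Omega)}^2\leq
\begin{cases}
C\big(\eps^2+k^{-\frac{2\delta}{2+\delta}}\,\eps^{-2-d}\big)&\text{in case {\rm(R)}},\\[3pt]
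C\big(\eps^2+\min\{1,(k\eps)^{-2}\}\big)&\text{in case {\rm(T)}},
\end{cases}
$$
where $C$ does not depend on $k$ or $\eps$.
\end{thm}

\noindent Since $\min\{1,(k\eps)^{-2}\}\leq k^{-1}\eps^{-2d-1}$, this gives the rates of \cite[Theorem 1.3]{GSW}. On the torus the choice $\eps=k^{-1/2}$ bounds the squared errors by $CN^{-1/d}$, compared with $CN^{-1/(2d(d+1))}$ there. The construction in \cite{GSW} leaves the position of $x_i$ in its cube free. Our proof allows this too, with one exception: for the momentum on $\T^d$ when $k\eps<1$, where the bound gives no convergence, we use the centres and make no claim for other points.

\subsection{Notation}
Functions and measures on $\T^d=\R^d/\Z^d$ are regarded as periodic on $\R^d$. On both domains we write $F_\eps=\eps^{-d}F(\cdot/\eps)$ and $F\star\nu(x)=\int_{\R^d}F(x-y)\diff\nu(y)$ for $F\in L^1(\R^d)$. On $\T^d$ this is convolution with the periodization of $F$. Young's inequality and the rule $\widehat{F\star\nu}=\hat F\hat\nu$ hold on both domains, with $\xi\in\Z^d$ on the torus and $\hat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\diff x$. Integrals without a domain and the norms $\|\cdot\|_p$ are over $\Omega$, and $\|\nu\|_{H^{-m}}=\|L\star\nu\|_2$. Matrices carry the Frobenius norm, so $|\mu|(\Omega)\leq\tr\mu(\Omega)$ for a measure $\mu$ with positive semidefinite values. The metrics $W_2$ and $d_f$ are recalled in Appendix \ref{a:metrics}. The letter $C$ denotes constants with the same dependence as $C_1$. In Section \ref{s:particles} they may also depend on $\kappa$, $\delta$ and the $(2+\delta)$-th moment of $r_0$.

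\section{Measure solutions and the SPH approximation}\label{s:sol}

\noindent We use the solutions of \cite[Definitions 2.1 and 2.2]{GSW}. By Lemma \ref{lem:kernel}, for a probability measure $\rho$ the function $\sigma=L_\eps\star\rho$ is bounded and lies in $W^{1,1}(\Omega)$, and the force $\nabla L_\eps\star\sigma^{\gamma-1}$ is bounded and continuous. We write $D_u=\p_t+u\cdot\nabla$ and
$$
E(t)=\frac12\int|u|^2\diff\rho_t+\frac1\gamma\int\sigma_t^\gamma\diff x.
$$

\begin{Def}\label{def:sol}
Let $\rho_t$ be probability measures, let $u_t\in L^2(\rho_t)$, and let $\mu_t$ be measures with values in the symmetric positive semidefinite matrices. Assume that $\|u_t\|_{L^2(\rho_t)}$ and $|\mu_t|(\Omega)$ are essentially bounded on $(0,T)$. The triple $(\rho,u,\mu)$ is a measure solution of \eqref{NLE} with datum $(\rho_0,u_0)$ if, for all scalar $\varphi$ and vector $\phi$ in $C_c^\infty([0,T)\times\Omega)$ and a.e. $t$,
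\begin{gather}
\Big[\int\varphi\diff\rho_\tau\Big]_0^t=\int_0^t\!\int D_u\varphi\diff\rho_\tau\diff\tau,\label{cont}\\
\Big[\int\phi\cdot u\diff\rho_\tau\Big]_0^t=\int_0^t\!\int\big(u\cdot D_u\phi-\kappa\,u\cdot\phi-\phi\cdot\nabla L_\eps\star\sigma^{\gamma-1}\big)\diff\rho_\tau\diff\tau+\int_0^t\!\int\nabla\phi:\diff\mu_\tau\diff\tau,\label{mom}\\
E(t)+\frac12\tr\mu_t(\Omega)+\kappa\int_0^t\!\int|u|^2\diff\rho_\tau\diff\tau\leq E(0).\label{energy}
\end{gather}
\end{Def}

\noindent All the measures above are finite. Cut-off and mollification therefore extend \eqref{cont} and \eqref{mom} to $C^1$ test functions which are bounded together with their first derivatives.

\begin{prop}\label{prop:particles}
Let $\sum_im_i=1$, $m_i>0$, and let the initial positions be distinct. Then \eqref{SPH} has a global solution. Every solution defines a measure solution $\rho_t=\sum_im_i\delta_{X_i(t)}$, $u_t(X_i(t))=V_i(t)$, $\mu=0$, with equality in \eqref{energy}.
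\end{prop}

\begin{proof}
The force is a bounded continuous function of the positions, so Peano's theorem gives existence. A zero of $X_i-X_j$ at which $V_i\neq V_j$ is isolated, so $u_t$ is well defined for a.e. $t$. Differentiating $\sum_im_i\varphi(t,X_i)$ and $\sum_im_iV_i\cdot\phi(t,X_i)$ gives \eqref{cont} and \eqref{mom}. The map $(X_i)\mapsto\sigma$ is $C^1$ into $L^1$ and continuous into $L^\infty$. Hence $\frac1\gamma\int\sigma^\gamma\diff x$ is a $C^1$ function of the positions, with gradient $m_i(\nabla L_\eps\star\sigma^{\gamma-1})(X_i)$ in $X_i$. This gives $E'=-\kappa\sum_im_i|V_i|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\noindent We first record what is needed about $(r,U)$. The density $r_t$ is the image of $r_0$ under the flow of $U$. Thus it has mass one, and in case (T) it satisfies $r\geq r_*e^{-T\|\DIV U\|_\infty}$. In case (R), Taylor's formula and $r\geq0$ give Glaeser's inequality $|\nabla r|^2\leq2\|\nabla^2r\|_\infty\,r$. So $\nabla r\in L^2$, and $\sqrt r$ is Lipschitz and square integrable, hence bounded. In both cases, uniformly in time, $r$ is bounded in $H^1\cap W^{2,\infty}$ and $h:=r^{\gamma-1}$ is bounded in $W^{2,\infty}$. Also
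\begin{equation}\label{strong}
\p_tU+(U\cdot\nabla)U=-\nabla h-\kappa U,\qquad \p_th+U\cdot\nabla h=-(\gamma-1)\,h\DIV U .
\end{equation}
Throughout this section we write
$$
f=\sigma-r,\qquad g=\sigma^{\gamma-1}-h,\qquad \Psi=\frac1\gamma\,d_\gamma(\sigma,r).
$$
Since either $\gamma=2$ or $r$ is bounded below, Lemma \ref{lem:d} gives
\begin{equation}\label{coercive}
|f|^2+|f|^\gamma\leq C\,\Psi .
\end{equation}

\subsection{The commutator estimate}
Time is fixed in this subsection. Put $M(x)=(1+|x|)^{-d-1}$. Lemma \ref{lem:kernel} provides the two inequalities
\begin{equation}\label{M}
(1+|x|)\big(L+|x||\nabla L|\big)\leq CM,\qquad M\leq C\,M\star L .
\end{equation}

\begin{lem}\label{lem:comm}
For every probability measure $\rho$ on $\Omega$, the commutator $\A=\DIV\big(U\sigma-L_\eps\star(U\rho)\big)$ satisfies
$$
\int|g\,\A|\diff x\leq C\int\Psi\diff x+C\eps^2 .
$$
\end{lem}

\begin{proof}
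We have $\A(x)=\int_{\R^d}a(x,y)\diff\rho(y)$, where
$$
a(x,y)=\nabla L_\eps(x-y)\cdot\big(U(x)-U(y)\big)+L_\eps(x-y)\DIV U(x).
$$
\underline{Step 1. A pointwise bound.} Since $U$ is Lipschitz, \eqref{M} gives $|a(x,y)|\leq CM_\eps(x-y)$. Since $\rho\geq0$, it also gives $M_\eps\star\rho\leq CM_\eps\star\sigma$. As $\sigma\leq\|r\|_\infty+|f|$, we obtain
\begin{equation}\label{pointwise}
|\A|\leq C\,(1+M_\eps\star|f|).
\end{equation}

\noindent\underline{Step 2. An $L^2$ bound.} Let $P^{ij}=\p_i(x_jL)=x_j\p_iL+\delta_{ij}L$. By Taylor's formula for $U$ at $x$ and by \eqref{M},
$$
\Big|a(x,y)-\sum_{i,j}\p_jU_i(x)\,P^{ij}_\eps(x-y)\Big|\leq C|x-y|^2|\nabla L_\eps(x-y)|\leq C\eps M_\eps(x-y).
$$
Hence $|\A|\leq C\sum_{i,j}|P^{ij}_\eps\star\rho|+C\eps M_\eps\star\sigma$. The last term has $L^2$ norm at most $C\eps\|\sigma\|_2\leq C(\|f\|_2+\eps)$. For the others,
$$
\widehat{P^{ij}}(\xi)=-\xi_i\,\p_j\hat L(\xi)=m\,\frac{4\pi^2\xi_i\xi_j}{1+4\pi^2|\xi|^2}\,\hat L(\xi),
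$$
and therefore
$$
\big|\widehat{P^{ij}_\eps\star\rho}\big|\leq m\min\{1,2\pi\eps|\xi|\}\,|\hat\sigma|\leq m|\hat f|+m\eps\,|\widehat{\nabla r}|.
$$
Plancherel's theorem yields
\begin{equation}\label{L2}
\|\A\|_2\leq C\,(\|f\|_2+\eps).
\end{equation}

\noindent\underline{Step 3. Conclusion.} By the mean value theorem, $|g|\leq C(1+|f|)^{\gamma-2}|f|$. Where $|f|\leq1$ we use \eqref{L2}:
$$
\int_{\{|f|\leq1\}}|g\,\A|\diff x\leq C\|f\|_2\|\A\|_2\leq C\big(\|f\|_2^2+\eps^2\big).
$$
Where $|f|>1$ we use \eqref{pointwise}, followed by the inequalities of H\"older and Young:
$$
\int_{\{|f|>1\}}|g\,\A|\diff x\leq C\int|f|^{\gamma-1}\big(|f|+M_\eps\star|f|\big)\diff x\leq C\|f\|_\gamma^\gamma .
$$
Now add these bounds and apply \eqref{coercive}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $w=u-U$. Since $L$ is even, with unit mass and finite second moment,
\begin{equation}\label{moll}
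\|L_\eps\star r-r\|_\infty\leq C\eps^2,\qquad \|\nabla(L_\eps\star h-h)\|_\infty\leq C\eps .
\end{equation}

\noindent\underline{Step 1. Change of the reference density.} Let $\F=\frac12\int|w|^2\diff\rho+\int\Psi\diff x$ and $s=L_\eps\star r$. As $r$ and $s$ are bounded and $\gamma\geq2$,
$$
|d_\gamma(\sigma,s)-d_\gamma(\sigma,r)|\leq C(\sigma+r+s)\,|s-r| .
$$
The functions $\sigma,r,s$ have mass one, so $|\E-\F|\leq C\eps^2$ by \eqref{moll}. It therefore suffices to prove \eqref{main} with $\F$ in place of $\E$.

\medskip
\noindent\underline{Step 2. The relative entropy inequality.} Expanding $\F$ gives
$$
\F=E-\int U\cdot u\diff\rho+\int\Big(\frac12|U|^2-L_\eps\star h\Big)\diff\rho+\frac{\gamma-1}{\gamma}\int r^\gamma\diff x .
$$
Apply \eqref{energy} to the first term, \eqref{mom} to the second and \eqref{cont} to the third. The test functions are admissible, because $\p_tU$ and $\p_th$ are bounded by \eqref{strong}. The last term has time derivative $\int r\,\p_th\diff x$. Thus $\F(t)+\frac12\tr\mu_t(\Omega)\leq\F(0)+\int_0^t\mathcal R\diff\tau$, where
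$$
\mathcal R=\int\Big(-\kappa\,u\cdot w-w\cdot D_uU+U\cdot\nabla L_\eps\star\sigma^{\gamma-1}-D_u(L_\eps\star h)\Big)\diff\rho-\int\nabla U:\diff\mu+\int r\,\p_th\diff x .
$$
We substitute $D_uU=(w\cdot\nabla)U-\nabla h-\kappa U$ and $D_u(L_\eps\star h)=L_\eps\star\p_th+(U+w)\cdot\nabla L_\eps\star h$. This gives
\begin{equation}\label{R}
\mathcal R=-\kappa\int|w|^2\diff\rho-\int\nabla U:(w\otimes w\diff\rho+\diff\mu)+\int w\cdot\nabla(h-L_\eps\star h)\diff\rho+\Pi,
\end{equation}
with
$$
\Pi=\int U\cdot\nabla L_\eps\star g\diff\rho-\int f\,\p_th\diff x .
$$

\noindent\underline{Step 3. Proof of \eqref{main}.} The kernel $\nabla L_\eps$ is odd, so
$$
\int U\cdot\nabla L_\eps\star g\diff\rho=-\int g\,\DIV\big(L_\eps\star(U\rho)\big)\diff x=\int g\,\A\diff x-\int g\DIV(U\sigma)\diff x .
$$
From the definition of $\Psi$ we have $\nabla\Psi=g\nabla\sigma-f\nabla h$ and $\gamma\Psi=g\sigma-(\gamma-1)fh$. The equation for $h$ in \eqref{strong} then gives
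$$
g\DIV(U\sigma)+f\,\p_th=U\cdot\nabla\Psi+\gamma\,\Psi\DIV U .
$$
Since $\Psi\in W^{1,1}(\Omega)$, an integration by parts and Lemma \ref{lem:comm} yield
$$
\Pi=\int g\,\A\diff x-(\gamma-1)\int\Psi\DIV U\diff x\leq C\F+C\eps^2 .
$$
The second term in \eqref{R} is at most $C(\F+\tr\mu(\Omega))$. By \eqref{moll}, the third is at most $\int|w|^2\diff\rho+C\eps^2$. Integration in time proves \eqref{main}.

\medskip
\noindent\underline{Step 4. Proof of \eqref{gronwall}--\eqref{sobolev}.} We have $\kappa_-\int|w|^2\diff\rho\leq2\kappa_-\E$, so Gr\"onwall's lemma turns \eqref{main} into \eqref{gronwall}. In particular $\|w\|_{L^2(\rho_t)}^2\leq2B(T)$, and Lemma \ref{lem:metrics} gives \eqref{metrics}. Next, $\hat L(\xi)\leq\hat L(\eps\xi)$ and $L_\eps\star r\geq\inf r$, so Lemma \ref{lem:d} gives
$$
\|\rho-r\|_{H^{-m}}^2\leq\|L_\eps\star(\rho-r)\|_2^2\leq C_4\,\E .
$$
Together with $|\mu|(\Omega)\leq\tr\mu(\Omega)$, this proves \eqref{sobolev}. The convergence statements follow. \qed

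\section{Proof of Theorem \ref{thm:sph}}\label{s:particles}

\noindent By Proposition \ref{prop:particles}, Theorem \ref{thm:main} applies to the particles, and $u_0=U_0$ on the support of $\rho_0$. It remains to estimate the initial errors. Put $\theta=\ell/\eps$.

\medskip
\noindent\underline{Step 1. The Wasserstein distance.} Transport each cell $Q_i$ to $x_i$. The cubes contribute at most $d\ell^2$ to $W_2^2$. In case (R) we have $|x-x_0|\leq2|x|$ and $|x|\geq R\geq1$ on $Q_0$, while $R^{-\delta}=\ell^2/4$. The moment assumption therefore gives
$$
W_2^2(\rho_0,r_0)\leq C\ell^2,\qquad m_0\leq C\ell^2 .
$$

\noindent\underline{Step 2. The case $\theta\leq1$.} Let $\omega(z)=\sup_{|y|\leq b}|L(z+y)-L(z)|$ with $b=\sqrt d\,\theta$, and write $L(z)=\lambda(|z|)$. Then $\omega(z)$ is at most the integral of $|\lambda'(s)|$ over the $s>0$ with $|s-|z||\leq b$. By Fubini's theorem,
$$
\int_{\R^d}\omega\diff z\leq C\theta\int_0^\infty|\lambda'(s)|(1+s)^{d-1}\diff s\leq C\theta .
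$$
The last integral is finite by Lemma \ref{lem:kernel}: $\lambda$ is bounded and monotone, and $\lambda'$ decays rapidly. Mass in a cube is moved by at most $\sqrt d\,\ell=\eps b$, so
$$
|L_\eps\star(\rho_0-r_0)|\leq\omega_\eps\star r_0+L_\eps\star\big(m_0\delta_{x_0}+r_0\mathbf 1_{Q_0}\big),
$$
where the last term is absent on the torus. In case (T) this gives $\|L_\eps\star(\rho_0-r_0)\|_\infty\leq C\theta$, and Lemma \ref{lem:d} yields $\E(0)\leq C\theta^2$. In case (R), since $\|L_\eps\|_2^2=C\eps^{-d}$, it gives
$$
\E(0)\leq C\theta^2+Cm_0^2\,\eps^{-d}\leq C\ell^2\eps^{-2-d}.
$$
In both cases we conclude by \eqref{metrics} and \eqref{sobolev}.

\medskip
\noindent\underline{Step 3. The case $\theta>1$.} In case (R) we have $\E(0)\leq2\|L_\eps\|_2^2\leq C\ell^2\eps^{-2-d}$, and we conclude as before.

In case (T) we only need to bound the errors by a constant. The $W_2$ and $H^{-m}$ distances between probability measures on $\T^d$ are bounded, and $d_f(\rho u,rU)\leq\|u\|_{L^2(\rho)}+\|U\|_\infty$. So it suffices to bound the kinetic energy. Let $\sigma_i=m_iL_\eps\star\delta_{X_i}$. Each $\int\sigma_i^\gamma\diff x$ is constant in time, and
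$$
I:=\frac1\gamma\int\Big(\sigma^\gamma-\sum_i\sigma_i^\gamma\Big)\diff x\geq0 .
$$
Thus \eqref{energy} holds with $\frac1\gamma\int\sigma^\gamma\diff x$ replaced by $I$. By Gr\"onwall's lemma it remains to show that $I(0)\leq C$.

Take $t=0$ and $x\in Q_i$. All masses are at most $C\ell^d$, so the particle at $x_i$ contributes at most $C\theta^d$ to $\sigma(x)$. The other particles and all periodic copies sit at the points $x_i+\ell j$, $j\in\Z^d\setminus\{0\}$, at distance at least $\ell|j|_\infty/2$ from $x$. By \eqref{decay} with $n=d\gamma$, together they contribute at most
$$
C\theta^d\sum_{j\neq0}(\theta|j|_\infty)^{-d\gamma}\leq C\theta^{-d(\gamma-1)}.
$$
Hence $\sigma^\gamma-\sigma_i^\gamma\leq\gamma\,\sigma^{\gamma-1}(\sigma-\sigma_i)\leq C$ on $Q_i$, and $I(0)\leq C$. \qed

\appendix

\section{The Bessel potential}

\begin{lem}\label{lem:kernel}
For $m>d$, the kernel $L$ is continuous, positive, radially decreasing and $C^1$ away from the origin. It lies in $W^{1,1}(\R^d)$ and has unit mass. For every $n\geq0$,
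\begin{equation}\label{decay}
L+|x||\nabla L|\leq C_n(1+|x|)^{-n}.
\end{equation}
Moreover, \eqref{M} holds.
\end{lem}

\begin{proof}
Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Taking Fourier transforms verifies the classical formula \cite[Chapter V]{Stein}
$$
L=\frac1{\Gamma(m/2)}\int_0^\infty s^{m/2-1}e^{-s}\,G_s\diff s .
$$
By scaling, $\|\nabla G_s\|_{L^1}=Cs^{-1/2}$ and $|x|^n(G_s+|x||\nabla G_s|)\leq C_ns^{(n-d)/2}$. As $m>d\geq1$, these bounds are integrable against $s^{m/2-1}e^{-s}$. This proves everything except the second inequality in \eqref{M}. For that one, $1+|x-y|\leq(1+|x|)(1+|y|)$ gives $M(x-y)\geq M(x)M(y)$. Hence $M\star L\geq M\int_{\R^d}ML\diff y$.
\end{proof}

\section{An estimate for $d_\gamma$}

\begin{lem}\label{lem:d}
For $\gamma\geq2$ there are $c_\gamma,C_\gamma>0$ such that, for all $a,b\geq0$,
$$
c_\gamma\max\{b,|a-b|\}^{\gamma-2}(a-b)^2\leq d_\gamma(a,b)\leq C_\gamma(a+b)^{\gamma-2}(a-b)^2 .
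$$
\end{lem}

\begin{proof}
Taylor's formula gives $d_\gamma(a,b)=\gamma(\gamma-1)(a-b)^2\int_0^1(1-s)\big(sa+(1-s)b\big)^{\gamma-2}\diff s$. The quantity $sa+(1-s)b$ lies between $\min\{s,1-s\}(a+b)$ and $a+b$, and $a+b\geq\max\{b,|a-b|\}$.
\end{proof}

\section{Wasserstein and flat metrics}\label{a:metrics}

\noindent The quantity $W_2^2(\nu_1,\nu_2)\in[0,\infty]$ is the infimum of the mean squared distance over all couplings of the probability measures $\nu_1,\nu_2$. For vector measures, $d_f(\nu_1,\nu_2)$ is the supremum of $\int\phi\cdot\diff(\nu_1-\nu_2)$ over $\phi\in C^1$ with $|\phi|\leq1$ and $|\nabla\phi|\leq1$. The following estimate and its proof are essentially those of Figalli and Kang \cite[Lemma 5.2]{FK}.

\begin{lem}\label{lem:metrics}
Let $\Lambda=\|U\|_\infty+\|\nabla U\|_\infty$, with suprema over $(0,T)\times\Omega$. For every measure solution and a.e. $t$,
\begin{gather*}
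W_2(\rho_t,r_t)\leq e^{\Lambda t}\Big(W_2(\rho_0,r_0)+\int_0^t\|u-U\|_{L^2(\rho_\tau)}\diff\tau\Big),\\
d_f(\rho_tu_t,r_tU_t)\leq\|u-U\|_{L^2(\rho_t)}+\Lambda\,W_2(\rho_t,r_t).
\end{gather*}
\end{lem}

\begin{proof}
We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that if probability measures $\rho_t$ on a Euclidean space satisfy \eqref{cont} with $\int_0^T\!\int|u|^2\diff\rho_t\diff t<\infty$, then there is a random absolutely continuous curve $X$ with $\dot X=u(t,X)$ such that $X(t)$ has law $\rho_t$ for $t=0$ and for a.e. $t$. For $\T^d$, apply it after embedding the torus in $\R^{2d}$, and lift the curves to $\R^d$.

Let $\Phi_t$ be the flow of $U$. Gr\"onwall's lemma gives
$$
|X(t)-\Phi_t(X(0))|\leq e^{\Lambda t}\int_0^t|u-U|(\tau,X(\tau))\diff\tau .
$$
By Minkowski's inequality, $W_2(\rho_t,(\Phi_t)_\#\rho_0)\leq e^{\Lambda t}\int_0^t\|u-U\|_{L^2(\rho_\tau)}\diff\tau$. Since $r_t=(\Phi_t)_\#r_0$ and $\Phi_t$ is $e^{\Lambda t}$-Lipschitz, also $W_2((\Phi_t)_\#\rho_0,r_t)\leq e^{\Lambda t}W_2(\rho_0,r_0)$. The triangle inequality gives the first estimate.

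For the second, write $\rho u-rU=\rho(u-U)+(\rho-r)U$, and note that $\phi\cdot U$ is $\Lambda$-Lipschitz for every admissible $\phi$.
\end{proof}

\end{document}
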